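\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\df}{def}

\begin{document}

\begin{center}
{\large\bf FIVE-LIST-COLORING IN A DISK.\\[4pt]
A SHORT PROOF OF THE POSTLE--THOMAS LINEAR BOUND}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
{\bf ABSTRACT}
\end{center}

\noindent
Suppose that each vertex of a plane graph $G$ with outer cycle $C$ has a list
of at least five colors. Postle and Thomas proved that some subgraph of $G$
containing $C$ has at most $19|V(C)|$ vertices and determines which colorings
of $C$ extend to $G$. We give a short proof of their theorem, with the same
constant. It is an induction that uses one potential function and one coloring
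step, and it quotes only Thomassen's $5$-choosability theorem and Euler's
formula. The proof also applies to correspondence coloring, where it lowers
the constant of Postle and Smith-Roberge from $51$ to $19$.

\section{Introduction}

We consider finite graphs without loops or multiple edges. A \emph{list
assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of colors,
and we speak of a \emph{$5$-list-assignment} when all these sets have at least
five elements. An \emph{$L$-coloring} of a subgraph of $G$ is a proper coloring
of that subgraph in which each vertex receives a color from its own list. Our
aim is a short proof of the following result of Postle and Thomas~\cite{PT}.

\begin{theorem}\label{main}
Suppose that $L$ is a $5$-list-assignment for a plane graph $G$ with outer
cycle $C$. Among the graphs $H$ with $C\subseteq H\subseteq G$ such that each
$L$-coloring of $C$ extending to an $L$-coloring of $H$ extends to one of $G$,
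choose one that is minimal under inclusion. Then $|V(H)|\le 19|V(C)|$.
\end{theorem}

When all lists are the same, Thomassen~\cite{Tho97} had obtained the bound
$5^{|V(C)|^3}$ and Yerger~\cite{Yer} a cubic bound. For arbitrary lists,
Dvo\v r\'ak, Lidick\'y, Mohar and Postle~\cite{DLMP} gave a quadratic bound and
conjectured a linear one. Linearity matters because it makes the corresponding
critical graphs on surfaces a hyperbolic family in the sense of~\cite{PTHyp},
and many results about coloring embedded graphs follow from that. Postle and
Smith-Roberge~\cite{PS} extended Theorem~\ref{main} to correspondence coloring,
with $51$ in place of $19$, by a longer argument along the lines of~\cite{PT}.

The proof in~\cite{PT} is built on the \emph{deficiency}
\[
\df(H):=|E(H)\setminus E(C)|-3|V(H)\setminus V(C)|,
\]
which is at most $|V(C)|-3$ by Euler's formula. It subtracts small multiples of
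the numbers of vertices inside $C$, of those adjacent to $C$, and of those that
share a face with a vertex of $C$, and bounds the result from below by
induction. Controlling these terms takes more than twenty claims, which deal
with chords, with vertices that divide the disk, and finally with a reducible
configuration made of triangles.

We keep the idea of perturbing the deficiency, but change the perturbation in
two ways. First, we count the \emph{edges} that join colored vertices to
uncolored ones. The effect of coloring a vertex can then be read off from
degrees, with no reference to the drawing. Second, we count the uncolored
vertices that have at most two uncolored neighbors. Because of this term it is
enough to lower the degree of a suitable vertex from three to two without
shrinking its list; we do not need to find a configuration that removes the
vertex. As a result, the induction involves no faces, chords or separating
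cycles. The inequality that it proves, Theorem~\ref{strong}, takes the place of
the auxiliary inequality~\cite[Theorem~4.6]{PT}.

No result of~\cite{PT} is used, but two more ideas come from there. One is to
find a vertex in the second layer of the graph by means of Thomassen's theorem
(our Claim~\ref{star}). The other is to apply induction both inside and outside
a smaller critical subgraph (compare \cite[Claim~5.2]{PT}). Coloring a vertex so
as to spare the list of a neighbor is an old device; it too occurs
in~\cite{PT}, and it is the \textsc{DelSave} operation of Bernshteyn and
Lee~\cite{BL}. We use the language of the potential method of Kostochka and
Yancey~\cite{KY}, with weights that depend on list sizes as in~\cite{BCKX}. Our
notion of irreducibility is modeled on the reducible and deletable subgraphs
of~\cite{KR,PSExp}.

Section~\ref{sec:canvas} introduces the objects to which induction is applied.
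In Section~\ref{sec:potential} we define their potential and state
Theorem~\ref{strong}, which is proved in Section~\ref{sec:proof}.
Theorem~\ref{main} and its analog for correspondence coloring are deduced in
Section~\ref{sec:conseq}.

\section{Irreducible Canvases}\label{sec:canvas}

The one coloring theorem that we quote is due to Thomassen~\cite{Tho94}. The
original also allows two adjacent vertices of $C$ to be precolored, which we
shall not need.

\begin{theorem}[Thomassen]\label{thom}
Let $G$ be a plane graph with outer cycle $C$ whose bounded faces are all
triangles. If $L$ gives at least three colors to each vertex of $C$ and at
least five to each other vertex, then $G$ has an $L$-coloring.
\end{theorem}

We shall discard vertices once they are colored, and record only how many
colors are guaranteed to remain at the others. As usual, $N(v)$ is the set of
neighbors of $v$, $G[X]$ is the subgraph induced by $X$, and $G\setminus X$ is
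the result of deleting $X$.

\begin{definition}
A \emph{pair} $T=(G,f)$ consists of a graph $G$ and a function
$f:V(G)\to\mathbb Z$. We put $V(T):=V(G)$ and call $f(v)$ the \emph{value} of
$v$. The pair is \emph{choosable} if $G$ has an $L$-coloring whenever
$|L(v)|\ge f(v)$ for all $v$. (Empty lists are allowed, so a pair with a value
at most zero is not choosable.) For $X\subseteq V(G)$ let
\[
T[X]:=(G[X],f|_X)\quad\text{and}\quad T-X:=(G\setminus X,f'),
\quad\text{where }f'(v):=f(v)-|N(v)\cap X|.
\]
We write $T-v$ for $T-\{v\}$. The pair $T$ is \emph{irreducible} if
$V(T)\ne\emptyset$ and there is no $X\subsetneq V(T)$ for which $T-X$ is
choosable. In particular, an irreducible pair is not choosable.
\end{definition}

\begin{lemma}\label{irred}
If $T=(G,f)$ is irreducible, then so is $T-X$ for every $X\subsetneq V(G)$,
and $\deg(v)\ge f(v)$ for every $v\in V(G)$.
\end{lemma}

\begin{proof}
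The first statement holds because $(T-X)-Y=T-(X\cup Y)$. For the second, the
pair $T-(V(G)\setminus\{v\})$ is a single vertex of value $f(v)-\deg(v)$, and it
is not choosable.
\end{proof}

We borrow the next term from~\cite{PT}, with a different meaning.

\begin{definition}
A pair $(G,f)$ is a \emph{canvas} if all its values are at most five, and the
graph obtained from $G$ by adding a new vertex, the \emph{apex}, adjacent to all
vertices of value at most four, is planar.
\end{definition}

Clearly, if $T$ is a canvas, then so is $T[X]$ for every $X\subseteq V(T)$. The
induction will use planarity only through the next lemma.

\begin{lemma}\label{canvas}
Let $T=(G,f)$ be a canvas.
\begin{enumerate}
\item[\rm(1)] If $T$ is not choosable, then it has a vertex of value at most
two.
\item[\rm(2)] If $X\subseteq V(G)$ and every component of $G[X]$ has a vertex of
value at most four, then $T-X$ is a canvas.
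\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that all values are at least three; we show that $T$ is
choosable. We may assume that $|V(G)|\ge3$. Add the apex to $G$, add edges to
obtain a triangulation, draw it with the apex on the outer face, and delete the
apex. The outer cycle of the remaining graph contains all vertices of value at
most four, so Theorem~\ref{thom} applies.

For (2), the apex together with $X$ induces a connected subgraph. Contracting
this subgraph preserves planarity and produces the apex required for $T-X$.
\end{proof}

\begin{lemma}\label{minimal}
Let $T=(G,f)$ be a canvas, and let $Y\subseteq V(G)$ be minimal such that $T[Y]$
is not choosable. Then $T[Y]$ is an irreducible canvas, $G[Y]$ is connected, and
$Y$ contains a vertex of value at most two.
\end{lemma}

\begin{proof}
The set $Y$ is not empty. If $X\subsetneq Y$, then $T[X]$ is choosable. Were
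$T[Y]-X$ choosable as well, we could color first $X$ and then $Y\setminus X$,
and $T[Y]$ would be choosable. Hence $T[Y]$ is irreducible. The other two
statements follow from the minimality of $Y$ and from Lemma~\ref{canvas}(1),
respectively.
\end{proof}

\section{Potential}\label{sec:potential}

We now define the quantity to be bounded, and work out how it changes when
vertices are removed.

\begin{definition}
Let $s(G)$ be the number of vertices of degree at most two in $G$. The
\emph{potential} of a pair $T=(G,f)$ is
\[
p(T):=\sum_{v\in V(G)}\bigl(18f(v)-32\bigr)-19|E(G)|+3s(G).
\]
The \emph{cost} of a vertex $v$ in $T$ is $p(T)-p(T-v)$.
\end{definition}

To compare this with deficiency, let $G$ have $n$ vertices and $e$ edges, and
think of $w:=\sum_v(5-f(v))$ as the number of edges from $G$ to colored
vertices. Then $-p(T)=19(e+w-3n)-(n+w+3s(G))$.

\begin{lemma}\label{sum}
For every pair $T=(G,f)$ and every $X\subseteq V(G)$,
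\[
p(T)\le p(T[X])+p(T-X).
\]
\end{lemma}

\begin{proof}
An edge with exactly one end in $X$ contributes $-19$ to the left side. It
lowers one value in $T-X$ by one, and so contributes $-18$ to the right side.
Moreover, $s(G)\le s(G[X])+s(G\setminus X)$. All other contributions to the two
sides agree.
\end{proof}

\begin{lemma}\label{cost}
Let $v$ be a vertex of an irreducible pair $T=(G,f)$, and let $c$ be its cost.
\begin{enumerate}
\item[\rm(1)] If $f(v)\le1$, then $c\le-11$.
\item[\rm(2)] If $f(v)=2$, then $c\le5$. If in addition $\deg(v)\ge3$, then
$c\le4-\deg(v)$.
\item[\rm(3)] If $f(v)=3$, then $c\le19$. If in addition $v$ has a neighbor of
degree three, then $c\le16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the number of neighbors of $v$ of degree exactly three. Let
$\sigma:=1$ if $\deg(v)\le2$, and $\sigma:=0$ otherwise. In passing from $T$ to
$T-v$ we lose $v$ and $\deg(v)$ edges, we lower $\deg(v)$ values by one, and we
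change $s$ by $r-\sigma$. Hence
\[
c=18f(v)-32-\deg(v)+3\sigma-3r.
\]
All three statements follow, since $\deg(v)\ge f(v)$ by Lemma~\ref{irred}.
\end{proof}

Theorem~\ref{main} will be derived from the following inequality.

\begin{theorem}\label{strong}
Every irreducible canvas has potential at most $-29$.
\end{theorem}

\section{Proof of Theorem~\ref{strong}}\label{sec:proof}

Suppose that the theorem is false, and let $T=(G,f)$ be an irreducible canvas
with $p(T)>-29$ and with as few vertices as possible. If $G$ had just one
vertex, its value would be at most zero, giving $p(T)\le-32+3$. Hence
$|V(G)|\ge2$. Let $U$ be the set of vertices of value at most two.

\begin{claim}\label{U}
Every vertex of $U$ has value two and degree two or three, and $U$ is an
independent set.
\end{claim}

\begin{proof}
Let $u\in U$. By Lemmas~\ref{irred} and~\ref{canvas}(2), $T-u$ is an irreducible
canvas. Thus $p(T-u)\le-29<p(T)$, and so $u$ has positive cost.
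Lemma~\ref{cost} now gives $f(u)=2$ and $\deg(u)\le3$, and Lemma~\ref{irred}
gives $\deg(u)\ge2$.

Suppose that $u$ has a neighbor $v\in U$. Since $\deg(u)\ge2$, the graph $G$ has
a third vertex, and so $T-\{u,v\}$ is also an irreducible canvas. By
Lemma~\ref{cost}, the cost of $u$ in $T$ is at most $5$, and the cost of $v$ in
$T-u$, where $v$ has value one, is at most $-11$. Hence $p(T)\le-29+5-11$, a
contradiction.
\end{proof}

\begin{claim}\label{star}
Some vertex $x\notin U$ has at least $f(x)-2$ neighbors in $U$.
\end{claim}

\begin{proof}
Claim~\ref{U} implies that $U\ne V(G)$, so $T-U$ is not choosable. It is a
canvas by Lemma~\ref{canvas}(2). By Lemma~\ref{canvas}(1) it has a vertex $x$
with $f(x)-|N(x)\cap U|\le2$.
\end{proof}

Fix such a vertex $x$, and select exactly $f(x)-2$ of its neighbors in $U$. As
$3\le f(x)\le5$, we have selected one, two or three vertices. Let $u$ be one of
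smallest degree among them, and let $Z$ be the set of the others, so that
$|Z|\le2$. Put
\[
T_1:=T-Z\qquad\text{and}\qquad T_2:=T_1-x.
\]
In $T_1$ the vertex $x$ has value three. Since $U$ is independent, $u$ has value
two in $T_1$, and the same degree there as in $G$. By Lemmas~\ref{irred}
and~\ref{canvas}(2), both $T_1$ and $T_2$ are irreducible canvases.

\begin{claim}\label{total}
We have $p(T)\le p(T_2)+29$. If $u$ has degree three in $G$, then
$p(T)\le p(T_2)+18$.
\end{claim}

\begin{proof}
Remove the vertices of $Z$ one at a time, and then remove $x$. Every pair that
arises is irreducible. Since $U$ is independent, each vertex of $Z$ still has
value two and its original degree when it is removed. By Lemma~\ref{cost} the
costs add up to at most $2\cdot5+19=29$.

If $u$ has degree three, then so does every vertex of $Z$, by Claim~\ref{U} and
the choice of $u$. Moreover, $u$ is then a neighbor of $x$ of degree three in
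$T_1$. In this case the costs add up to at most $2\cdot1+16=18$.
\end{proof}

Let $T_2^+$ be the canvas obtained from $T_2$ by raising the value of $u$ from
one to two.

\begin{claim}\label{save}
The canvas $T_2^+$ is not choosable.
\end{claim}

\begin{proof}
Suppose that it is. Let $L$ give each vertex of $T_1$ a list of size at least
its value in $T_1$. After discarding colors we may assume that $|L(u)|=2$. Since
$|L(x)|\ge3$, we can give $x$ a color that is not in $L(u)$. Delete this color
from the lists of the neighbors of $x$. Every remaining vertex now has a list of
size at least its value in $T_2^+$, and so the coloring can be completed. Thus
$T_1$ is choosable, although it is irreducible.
\end{proof}

By Claim~\ref{save} there is a minimal set $Y\subseteq V(T_2)$ such that
$T_2^+[Y]$ is not choosable. By Lemma~\ref{minimal}, $T_2^+[Y]$ is an
irreducible canvas. It has fewer vertices than $T$, and so
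\[
p(T_2[Y])\le p(T_2^+[Y])\le-29.
\]

Assume first that $Y\ne V(T_2)$. By Lemma~\ref{minimal}, $G[Y]$ is connected and
has a vertex of value at most two in $T_2^+$, and hence in $T_2$. Therefore
$T_2-Y$ is an irreducible canvas by Lemmas~\ref{irred} and~\ref{canvas}(2), and
its potential is also at most $-29$. Claim~\ref{total} and Lemma~\ref{sum} give
\[
p(T)\le p(T_2[Y])+p(T_2-Y)+29\le-29,
\]
a contradiction.

Thus $Y=V(T_2)$, and $T_2^+$ itself is irreducible. By Lemma~\ref{irred}, $u$
has at least two neighbors in $T_2^+$. It is also adjacent to $x$, so its degree
in $G$ is three by Claim~\ref{U}. Now Claim~\ref{total} gives
\[
p(T)\le p(T_2)+18=p(T_2^+)\le-29.
\]
This contradiction proves Theorem~\ref{strong}.\qed

\section{Consequences of Theorem~\ref{strong}}\label{sec:conseq}

We first translate Theorem~\ref{strong} into a lower bound on deficiency.

\begin{theorem}\label{defbound}
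Let $G,C,L,H$ be as in Theorem~\ref{main}, and let $n:=|V(H)\setminus V(C)|$. If
$n\ge1$, then $n+29\le18\df(H)$.
\end{theorem}

\begin{proof}
Let $J:=H\setminus V(C)$, and for $v\in V(J)$ let $f(v):=5-|N_H(v)\cap V(C)|$.
Contracting $C$ to a single vertex shows that $T:=(J,f)$ is a canvas.

Suppose that $T-X$ is choosable for some $X\subsetneq V(J)$, and let
$H':=H[V(C)\cup X]$. An $L$-coloring of $H'$ leaves each other vertex $v$ of $H$
with at least $5-|N_H(v)\cap V(H')|$ available colors, and this number is the
value of $v$ in $T-X$. So every $L$-coloring of $H'$ extends to $H$.
Consequently every $L$-coloring of $C$ that extends to $H'$ extends to $G$,
which the minimality of $H$ forbids. Hence $T$ is irreducible.

Let $e:=|E(J)|$, and let $w$ be the number of edges of $H$ between $V(J)$ and
$V(C)$. The values of $T$ add up to $5n-w$, and $e\le3n$ because $J$ is planar.
By Theorem~\ref{strong},
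\[
-29\ge p(T)\ge58n-18w-19e\ge n-18(e+w-3n)\ge n-18\df(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell:=|V(C)|$ and $n:=|V(H)|-\ell$. We may assume that $n\ge1$. Adding to
$H$ a new vertex in the outer face, adjacent to every vertex of $C$, gives a
planar graph. Hence $|E(H)|+\ell\le3(n+\ell+1)-6$, that is, $\df(H)\le\ell-3$.
Theorem~\ref{defbound} gives $n\le18\ell-83$, and so
$|V(H)|=n+\ell\le19\ell$.
\end{proof}

The refinement in terms of face lengths, \cite[Theorem~6.1]{PT}, follows as
well. If $H\ne C$, then $\df(H)\ge1+n/18$, by Theorem~\ref{defbound} when
$n\ge1$ and by the definition of deficiency when $n=0$. If $H$ is also
$2$-connected, then Euler's formula gives $\df(H)=\ell-3-\sum_F(|F|-3)$, where
$F$ ranges over the bounded faces of $H$ and $|F|$ is the length of $F$. Thus
$n/18+\sum_F(|F|-3)\le\ell-4$.

We finish with correspondence coloring, which was introduced by Dvo\v r\'ak and
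Postle~\cite{DP}. Here, in addition to $L$, each edge $uv$ is given a matching
$M_{uv}$ between $\{u\}\times L(u)$ and $\{v\}\times L(v)$. An
\emph{$(L,M)$-coloring} chooses a color from each list so that the choices at
the two ends of an edge are never matched.

\begin{theorem}
Theorem~\ref{main} remains true, for every choice of the matchings $M$, when
$L$-colorings are replaced by $(L,M)$-colorings.
\end{theorem}

\begin{proof}
Redefine a pair $(G,f)$ to be choosable if $G$ has an $(L,M)$-coloring for all
$L$ and $M$ such that $|L(v)|\ge f(v)$ for every $v$. Theorem~\ref{thom} holds
for $(L,M)$-colorings, as observed in~\cite{DP}; see also
\cite[Section~3]{PS}. Coloring a vertex still excludes at most one color at each
neighbor. In Claim~\ref{save}, at most two colors of $x$ are matched to the two
colors of $u$, and we give $x$ a third one. The rest of the argument is
unchanged.
\end{proof}

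\begin{thebibliography}{99}

\bibitem{BL} A.~Bernshteyn and E.~Lee, Weak degeneracy of graphs,
\emph{J. Graph Theory} 103 (2023), 607--634.

\bibitem{BCKX} P.~Bradshaw, I.~Choi, A.~Kostochka and J.~Xu, A lower bound on
the number of edges in DP-critical graphs, arXiv:2409.00937.

\bibitem{DLMP} Z.~Dvo\v r\'ak, B.~Lidick\'y, B.~Mohar and L.~Postle,
5-list-coloring planar graphs with distant precolored vertices,
\emph{J. Combin. Theory Ser. B} 122 (2017), 311--352.

\bibitem{DP} Z.~Dvo\v r\'ak and L.~Postle, Correspondence coloring and its
application to list-coloring planar graphs without cycles of lengths 4 to 8,
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{KR} H.~Kierstead and L.~Rabern, Improved lower bounds on the number of
edges in list critical and online list critical graphs, arXiv:1406.7355.

\bibitem{KY} A.~Kostochka and M.~Yancey, Ore's conjecture on color-critical
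graphs is almost true, \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{PS} L.~Postle and E.~Smith-Roberge, Hyperbolicity theorems for
correspondence colouring, arXiv:2303.16997.

\bibitem{PSExp} L.~Postle and E.~Smith-Roberge, Exponentially many
correspondence colourings of planar and locally planar graphs,
arXiv:2309.17291.

\bibitem{PT} L.~Postle and R.~Thomas, Five-list-coloring graphs on surfaces II.
A linear bound for critical graphs in a disk,
\emph{J. Combin. Theory Ser. B} 119 (2016), 42--65; arXiv:1505.05927.

\bibitem{PTHyp} L.~Postle and R.~Thomas, Hyperbolic families and coloring graphs
on surfaces, \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 167--221.

\bibitem{Tho94} C.~Thomassen, Every planar graph is 5-choosable,
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Tho97} C.~Thomassen, Color-critical graphs on a fixed surface,
\emph{J. Combin. Theory Ser. B} 70 (1997), 67--100.

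\bibitem{Yer} C.~Yerger, \emph{Color-critical graphs on surfaces},
Ph.D. thesis, Georgia Institute of Technology, 2010.

\end{thebibliography}

\end{document}
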